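\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}

\begin{document}

\title{Hal\'asz's theorem over function fields via an area integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the mean value of a multiplicative function over $\mathbb F_q[x]$ through an
area integral of its truncated generating function. The function field Hal\'asz theorem
of Granville, Harper and Soundararajan then follows, with the same constant, from the
inequality $2ab\le a^2+b^2$. We also give a short proof of their Lipschitz estimate, which
removes the logarithmic factor from its first term.
\end{abstract}

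\maketitle

\section{Introduction}

We first fix notation, following Granville, Harper and Soundararajan \cite{GHS}. We then
state their two theorems, the second in a stronger form, and compare the proofs given here
with the earlier ones. No result of \cite{GHS} is assumed.

\subsection{Multiplicative functions over function fields}

Let $\mathcal M_n$ be the set of monic polynomials of degree $n$ in $\mathbb F_q[x]$, and
let $P$ denote a monic irreducible. For a multiplicative function $f$ on the monic
polynomials, with $f(1)=1$, define $\Lambda_f$ on prime powers by the formal identity
\[
\log\Big(\sum_{j\ge 0}f(P^j)w^j\Big)=\sum_{j\ge1}\frac{\Lambda_f(P^j)}{\deg (P^j)}\,w^j,
\]
and put $\Lambda_f=0$ elsewhere. The choice $f=1$ gives the von Mangoldt function,
$\Lambda(P^j)=\deg P$. For $\kappa>0$, we write $f\in\mathcal C(\kappa)$ if
$|\Lambda_f|\le\kappa\Lambda$. The averages
\[
\sigma(n)=\frac1{q^n}\sum_{F\in\mathcal M_n}f(F)
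\qquad\text{and}\qquad
\chi(n)=\frac1{q^n}\sum_{F\in\mathcal M_n}\Lambda_f(F)
\]
are linked by the Euler product of $\mathcal F(z)=\sum_F f(F)z^{\deg F}$, which reads
\begin{equation}\label{gen}
\mathcal F(z/q)=\sum_{k\ge0}\sigma(k)z^k=\exp\Big(\sum_{k\ge1}\frac{\chi(k)}kz^k\Big).
\end{equation}
Given $n\ge1$, we discard the terms with $k\ge n$ from the exponent. This defines the
entire function
\begin{equation}\label{H}
H(z)=\mathcal F^\perp(z/q)=\sum_{k\ge0}\sigma^\perp(k)z^k
:=\exp\Big(\sum_{k=1}^{n-1}\frac{\chi(k)}kz^k\Big).
\end{equation}
As usual, $e(\alpha)=e^{2\pi i\alpha}$. All implied constants below are absolute.

\subsection{Hal\'asz's theorem}

Hal\'asz \cite{Hal} showed that the mean value of a bounded multiplicative function on the
integers is controlled by the size of its Dirichlet series. The main theorem of \cite{GHS}
and its corollary are the following explicit counterparts over $\mathbb F_q[x]$.

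\begin{theorem}\label{Halasz}
If $f\in\mathcal C(\kappa)$ and $n\ge1$, then
\begin{equation}\label{main}
|\sigma^\perp(n)|\le\frac{\kappa^2}n\int_0^1
\Big(\max_{|z|=\sqrt t}|\mathcal F^\perp(z/q)|\Big)\frac{1-t^{n-1}}{1-t}\,dt .
\end{equation}
The same bound holds for $|\sigma(n)|$ once $\kappa/n$ is added to the right side.
\end{theorem}

\begin{corollary}\label{Cor}
With $f$ and $n$ as above, define $M$ by
$\max_{|z|=1/q}|\mathcal F^\perp(z)|=e^{-M}(2n)^\kappa$. Then
\[
|\sigma(n)|\le2\kappa(\kappa+1+M)e^{-M}(2n)^{\kappa-1}.
\]
\end{corollary}

We know of two earlier routes to \eqref{main}. The first is the ``average of averages''
method of Hal\'asz and Montgomery \cite{Mon}. Its cleanest form is Granville and
Soundararajan's treatment of integral equations \cite[Proposition 3.1]{GS}, which can be
transcribed to power series (for estimates of Taylor coefficients see also \cite{Man}). One
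bounds $|\sigma(n)|$ by an average of the $|\sigma(k)|$, introduces an auxiliary
integration, and applies a weighted Cauchy inequality. One then completes the sum, and uses
Plancherel's formula to pass to the generating function and back. The second route is that
of \cite{GHS}, developed for the integers in \cite{GHS2,GHS3}. There Cauchy's formula and an
integration over dilations produce a triple convolution. For each dilation the contour is
moved to a suitable circle outside the original disc, and Cauchy--Schwarz balances a
growing sum against a decaying one.

Our observation is that the recurrence for $n\sigma^\perp(n)$ is, as it stands, an inner
product with respect to area on the unit disc. The integral in \eqref{main} is the obvious
bound for this inner product, written in polar coordinates with $t=|z|^2$. So there is no
average of averages, no auxiliary parameter to introduce, and no contour or weight to
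choose. The complete proof is Lemma \ref{area} together with the display \eqref{AB}. The
underlying principle, that one factor is bounded by its maximum and two others in mean
square, belongs to the works just cited. Remark 4 gives the exact connection with
\cite{GHS}.

\subsection{Lipschitz estimates}

Elliott \cite{Ell} proved that the absolute value of the mean of a bounded multiplicative
function varies slowly, and the exponent $1-2/\pi$ for this problem was obtained in
\cite{GS}. Over function fields we prove the following, where
$\sigma_\theta(k)=\sigma(k)e(-k\theta)$.

\begin{theorem}\label{Lip}
Let $f\in\mathcal C(1)$ and $n\ge2$, and let $\theta$ maximize
$|\mathcal F^\perp(e(-\theta)/q)|$. Given an integer $1\le\ell\le n$, let $m$ be the least
odd positive integer not dividing $\ell$, and put $c_m=1/(m\sin\frac\pi{2m})$. Then
\[
|\sigma_\theta(n+\ell)-\sigma_\theta(n)|\ll
\Big(\frac\ell n\Big)^{1-\frac2\pi}+\Big(\frac{\log n}n\Big)^{1-c_m}.
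\]
\end{theorem}

This contains \cite[Theorem 1.3]{GHS}, where the first term has an extra factor
$\log(2n/\ell)$, and where the proof gives the larger power $(\log n)^{2-2/\pi}$ in the
second. That proof expands $|\cos\pi y|$ in a Fourier series and then optimizes through
several cases. We average over blocks of consecutive integers instead, which leaves just two
cases. The logarithm is saved by estimating $H$ inside the disc, and not merely on its
boundary. In a related problem, on logarithmic means of real multiplicative functions over
the integers, Klurman and Mangerel \cite{KM} have also obtained the exponent $1-2/\pi$
with no additional factor.

\section{Two remarks and an example}

\noindent Here we record the elementary properties of $\sigma$ and $\chi$ that will be needed.
\medskip

\noindent{\bf Remark 1}. The polynomial $x^{q^k}-x$ is the product of the monic
irreducibles whose degree divides $k$, so $\sum_{F\in\mathcal M_k}\Lambda(F)=q^k$. Hence
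$|\chi(k)|\le\kappa$ when $f\in\mathcal C(\kappa)$. Also, \eqref{gen} and \eqref{H} give
$\mathcal F(z/q)=H(z)(1+\chi(n)z^n/n+\cdots)$, so that
\begin{equation}\label{trunc}
\sigma(k)=\sigma^\perp(k)\quad(k<n),\qquad \sigma(n)=\sigma^\perp(n)+\frac{\chi(n)}n .
\end{equation}

\noindent{\bf Remark 2}. For the Lipschitz estimate we shall use the recurrence
\begin{equation}\label{rec}
N\sigma(N)=\sum_{k=0}^{N-1}\sigma(k)\chi(N-k)\qquad(N\ge1),
\end{equation}
obtained by differentiating \eqref{gen}. When $\kappa=1$, it shows by induction that
$|\sigma(N)|\le1$.
\medskip

\noindent{\bf Example 3}. The following example comes from \cite[Section 6]{GHS}. Let
$\chi(k)$ be $1$ on multiples of $3$ and $-1$ elsewhere. Then \eqref{gen} equals
$(1-z)(1-z^3)^{-2/3}$, so $|\sigma(3j+1)|\asymp j^{-1/3}$ for $j\ge1$, while
$\sigma(3j+2)=0$. For $\ell=1$ we have $m=3$ and $1-c_3=\frac13<1-\frac2\pi$. Thus the
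second term in Theorem \ref{Lip} cannot be omitted.

\section{Proofs of Theorem \ref{Halasz} and Corollary \ref{Cor}}

\noindent Write the points of the unit disc $\D$ as $z=\sqrt t\,e(\alpha)$ with
$0\le t,\alpha<1$, so that $d\mu=d\alpha\,dt$ is area measure divided by $\pi$. For
integers $j,k\ge1$, integrating first over $\alpha$ gives the classical relation
\begin{equation}\label{orth}
\int_\D jz^{j-1}\,\bar z^{\,k-1}\,d\mu=\begin{cases}1&\text{if }j=k,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{area}
Put $A(z)=\sum_{k=1}^{n-1}\chi(k)z^{k-1}$ and
$B(z)=\sum_{k=1}^{n-1}\overline{\chi(n-k)}\,z^{k-1}$. Then
\[
n\sigma^\perp(n)=\int_\D HA\overline B\,d\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{H} we have $HA=H'=\sum_{j\ge1}j\sigma^\perp(j)z^{j-1}$, the series converging
uniformly on $\D$. Comparing coefficients of $z^{n-1}$, and then using \eqref{orth}, we get
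\[
n\sigma^\perp(n)=\sum_{k=1}^{n-1}\sigma^\perp(k)\chi(n-k)=\int_\D H'\,\overline B\,d\mu .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Halasz}}

Since $2|AB|\le|A|^2+|B|^2$, and the powers of $z$ are orthogonal on the circle
$|z|=\sqrt t$, we have
\begin{equation}\label{AB}
\int_0^1|AB|\,d\alpha\le\sum_{k=1}^{n-1}\frac{|\chi(k)|^2+|\chi(n-k)|^2}2\,t^{k-1}
\le\kappa^2\,\frac{1-t^{n-1}}{1-t}.
\end{equation}
Bounding $|H|$ in Lemma \ref{area} by its maximum on each circle now gives \eqref{main}.
The bound for $\sigma(n)$ follows from \eqref{trunc}. \qed
\medskip

\noindent{\bf Remark 4}. If one substitutes $w=qtz$ in formula (3.3) of \cite{GHS}, and
notes that $qz=1/\bar w$ on the contour chosen there, one arrives at the integral in
Lemma \ref{area}. Thus the single relation \eqref{orth} replaces both the key lemma of that
paper and the shift of contour that follows it. Because $A$ and $B$ are evaluated at the
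same point, their mean squares have the same bound, and need no balancing.

\subsection{Proof of Corollary \ref{Cor}}

This deduction is the one in \cite{GHS}, which we include for completeness. With $t=r^2$,
the inequality $2r\le1+r$ gives
\begin{equation}\label{K}
\frac{1-t^{n-1}}{1-t}\,dt\le K(r)\,dr,\qquad\text{where}\quad
K(r):=\min\Big(2n,\frac1{1-r}\Big).
\end{equation}
Let $L=e^{-M}(2n)^\kappa$. By the maximum principle and \eqref{H}, we have
$|H(z)|\le\min(L,(1-|z|)^{-\kappa})$ in $\D$. Moreover $1\le L\le(2n)^\kappa$, because
$H(0)=1$ and $\sum_{k<n}1/k\le\log 2n$. Put $u=1-r$, and split the range at $1/(2n)$ and at
$L^{-1/\kappa}=e^{M/\kappa}/(2n)$. Theorem \ref{Halasz} yields
\begin{align*}
n|\sigma(n)|&\le\kappa+\kappa^2\int_0^1\min(L,u^{-\kappa})\min(2n,u^{-1})\,du\\
&=\kappa+\kappa^2\Big(L+\frac{LM}\kappa+\frac{L-1}\kappa\Big)=\kappa(\kappa+1+M)L,
\end{align*}
as required. \qed

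\section{Lipschitz estimates: The area integral for differences}

\noindent From now on $\kappa=1$, $n\ge2$ and $1\le\ell\le n$. We repeat the argument of
Section 3 with $H$ replaced by $G(z)=(1-z^\ell)H(z)$.

\begin{proposition}\label{diff}
With $K(r)$ as in \eqref{K}, we have
\[
n|\sigma(n+\ell)-\sigma(n)|\le\int_0^1\Big(\max_{|z|=r}|G(z)|\Big)K(r)\,dr
+O\Big(\ell\log\frac{2n}\ell\Big).
\]
\end{proposition}

\begin{proof}
Put $\Delta(k)=\sigma(k)-\sigma(k-\ell)$, where $\sigma$ vanishes at negative integers.
Subtract \eqref{rec} for $N=n$ from \eqref{rec} for $N=n+\ell$. As $|\sigma|$ and $|\chi|$
are at most $1$, this gives
\begin{align*}
n\Delta(n+\ell)&=\sum_{k=0}^{n+\ell-1}\Delta(k)\chi(n+\ell-k)-\ell\sigma(n+\ell)\\
&=\sum_{k=1}^{n-1}\Delta(k)\chi(n+\ell-k)+O(\ell).
\end{align*}
For $k<n$, the number $\Delta(k)$ is the $k$th Taylor coefficient of $G$, by \eqref{trunc}.
Let $B_\ell(z)=\sum_{k=1}^{n-1}\overline{\chi(n+\ell-k)}\,z^{k-1}$. Since
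$G'=GA-\ell z^{\ell-1}H$, the relation \eqref{orth} shows that the last sum equals
\[
\int_\D G'\,\overline{B_\ell}\,d\mu
=\int_\D GA\overline{B_\ell}\,d\mu-\ell\sum_{k=\ell}^{n-1}\frac{\sigma(k-\ell)\chi(n+\ell-k)}k .
\]
The second term is $O(\ell\log(2n/\ell))$. The final bound in \eqref{AB} holds equally with
$B_\ell$ in place of $B$, and together with \eqref{K} it bounds the first term by the stated
integral.
\end{proof}

\section{Lipschitz estimates: Proof of Theorem \ref{Lip}}

\noindent It remains to bound $G$ on each circle. This leads to a sum of cosines, which we
treat first.

\subsection{Averaging over blocks}

\begin{lemma}\label{cos}
Let $K\ge1$ be real, let $z=re(\alpha)$ with $1-1/K\le r\le1$, and put
$S=\sum_{k\le K}|\cos\pi k\alpha|/k$. Then, with $m$ as in Theorem \ref{Lip},
\[
|1-z^\ell|\,e^S\ll\ell^{1-\frac2\pi}K^{\frac2\pi}+(1+\log K)^{1-c_m}K^{c_m}.
\]
\end{lemma}

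\begin{proof}
Let $Q=1+\log K$. By Dirichlet's approximation theorem, we may write $\alpha=b/d+\beta$ with
$(b,d)=1$, $1\le d\le Q$ and $d|\beta|\le1/Q$. Put $X=\min(K,1/(d|\beta|))$, with $X=K$ if
$\beta=0$. Then $d\le Q\le X\le K$ and $|\beta|\le1/X$. The function
\[
g(y)=\frac1d\sum_{a\bmod d}\Big|\cos\pi\Big(y+\frac ad\Big)\Big|
\]
takes values in $[0,1]$, has period $1/d$ and mean $2/\pi$, and satisfies
$g(y)\le g(0)+\pi|y|$.

As $k$ runs over the integers in an interval $(x,x+d]$, the product $kb$ runs over the
residues modulo $d$, while $|k\beta-x\beta|\le1/Q$. Hence
\[
\frac1d\sum_{x<k\le x+d}|\cos\pi k\alpha|\le g(\beta x)+\frac\pi Q .
\]
Integrate this against $dx/x$ over $[d,K]$. Each $k$ with $2d\le k\le K$ receives the weight
$\frac1d\int_{k-d}^k dx/x\ge1/k$. Bounding the terms of $S$ with $k<2d$ trivially, we obtain
\[
S\le\log d+\int_d^K g(\beta x)\frac{dx}x+O(1).
\]
The integral over $[d,X]$ is at most $g(0)\log(X/d)+\pi$. If $X<K$, then $g(\beta x)-2/\pi$
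has period $X$ and mean zero, and so has a primitive that is $O(X)$. Integration by parts
then shows that the integral over $[X,K]$ is $\frac2\pi\log(K/X)+O(1)$. Therefore
\begin{equation}\label{eS}
e^S\ll d\,\Big(\frac Xd\Big)^{g(0)}\Big(\frac KX\Big)^{\frac2\pi}.
\end{equation}

Suppose that $d\mid\ell$. Then $z^\ell=r^\ell e(\ell\beta)$, and both $1-r$ and $|\beta|$
are at most $1/X$, so
\[
|1-z^\ell|\ll\min(1,\ell/X)\le(\ell/X)^{1-\frac2\pi}.
\]
Since $g(0)\le1$, \eqref{eS} gives $e^S\ll X^{1-2/\pi}K^{2/\pi}$. The product of these
bounds is the first term in the lemma.

Suppose that $d\nmid\ell$. Summing a geometric series shows that
$g(0)=\frac1d\sum_{|a|<d/2}\cos(\pi a/d)$ equals $1/(d\tan\frac\pi{2d})<2/\pi$ if $d$ is
even. It equals $1/(d\sin\frac\pi{2d})$ if $d$ is odd, and in that case $d\ge m$. As
$d\sin\frac\pi{2d}$ increases to $\pi/2$, both exponents in \eqref{eS} are at most $c_m$.
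Thus $e^S\ll d^{1-c_m}K^{c_m}$, which suffices because $d\le Q$ and $|1-z^\ell|\le2$.
\end{proof}

\subsection{Completing the proof}

Replacing $f(F)$ by $f(F)e(-\theta\deg F)$, we may assume that $\theta=0$. By the maximum
principle, $|H(z)|\le|H(1)|$ throughout $\D$. Following \cite[Lemma 2.3]{GS} and
\cite[Lemma 5.1]{GHS}, but now at interior points, we deduce that
\[
\log|H(z)|\le\frac12\log|H(1)H(z)|\le\sum_{k\le2n}\frac{|1+z^k|}{2k}.
\]
Let $z=re(\alpha)$ and $K=K(r)$, so that $1-r\le1/K$. For $k\le K$ we use
$|1+z^k|\le2|\cos\pi k\alpha|+k/K$. Terms with $K<k\le2n$ occur only when $r=1-1/K$, and for
these we use $|1+z^k|\le1+e^{-k/K}$. Since $\sum_{k>K}e^{-k/K}/k\le1$, we find that
\[
|H(z)|\ll(n/K)^{\frac12}e^S,
\]
with $S$ as in Lemma \ref{cos}. That lemma now gives
\begin{equation}\label{G}
\max_{|z|=r}|G(z)|\ll n^{\frac12}\Big(\ell^{1-\frac2\pi}K(r)^{\frac2\pi-\frac12}
+(\log n)^{1-c_m}K(r)^{c_m-\frac12}\Big).
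\end{equation}
Both exponents of $K(r)$ lie between $\frac2\pi-\frac12>0$ and $\frac12$. For $\eta$ in this
range,
\[
\int_0^1K(r)^{1+\eta}\,dr\le\Big(1+\frac1\eta\Big)(2n)^\eta\ll n^\eta .
\]
Inserting \eqref{G} into Proposition \ref{diff}, and noting that
$\ell\log(2n/\ell)\ll\ell(n/\ell)^{2/\pi}$, we conclude that
\[
n|\sigma(n+\ell)-\sigma(n)|\ll\ell^{1-\frac2\pi}n^{\frac2\pi}+(\log n)^{1-c_m}n^{c_m}.
\]
Dividing by $n$ proves Theorem \ref{Lip}. \qed

\end{document}
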